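\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Intersections of exact Lagrangian immersions without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Akaho's Betti number bound for the intersections of an exact Lagrangian immersion with a Hofer-small Hamiltonian image. It uses neither Floer homology nor a gluing theorem. Instead it combines Gromov's mod 2 count of perturbed holomorphic discs with the Lindstr\"om--Gessel--Viennot exchange of tails.
\end{abstract}

\maketitle

\section{\bf Introduction}

Consider a Lagrangian immersion $\iota:L\to M$ into a symplectic manifold $(M,\omega)$, and pairs of smooth maps $v:D^2\to M$, $\bar v:[0,1]\to L$ with $v(e^{2\pi i\theta})=\iota(\bar v(\theta))$. The immersion is {\it exact} if $\int v^*\omega=0$ whenever $\bar v$ closes up to a smooth loop. The pairs with $\bar v(0)\neq\bar v(1)$ form a set $K(\iota)$, and we put
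\[
\sigma:=\inf\left(\left\{\int_{D^2}v^*\omega:(v,\bar v)\in K(\iota)\right\}\cap(0,\infty)\right),\qquad \inf\emptyset=\infty.
\]
These areas are homotopy invariants, so one may equally allow Lipschitz maps in both definitions.

For a compactly supported smooth function $H:[0,1]\times M\to\R$, write $H_t=H(t,\cdot)$, define $X_H$ by $dH_t=\omega(X_H,\cdot)$, and denote its flow by $\varphi^H_t$. The Hofer norm is
\[
\|H\|:=\int_0^1(\max H_t-\min H_t)\,dt.
\]

The purpose of this paper is a new proof of the following result of Akaho \cite{ak}:

\begin{thm}\label{main}
Assume that $M$ is closed or has a convex end, that $L$ is closed, and that $\iota:L\to M$ is an exact Lagrangian immersion with transverse self-intersections. If $\|H\|<\sigma$ and $\varphi^H_1\circ\iota$ is transverse to $\iota$, then
\[
\sharp\{(y,y')\in L\times L:\iota(y)=\varphi^H_1(\iota(y'))\}\geq\sum_{k=0}^{\dim L}\dim H_k(L;\Z_2).
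\]
\end{thm}

Immersions with disjoint images are transverse, so we also get:

\begin{cor}
If $\varphi^H_1$ displaces $\iota(L)$ from itself, then $\|H\|\geq\sigma$.
\end{cor}

For an embedding we have $\sigma=\infty$, and Theorem \ref{main} is essentially Floer's theorem \cite{fl}. Chekanov \cite{ch1}, \cite{ch2} proved the same bound for non-exact embeddings and Hofer-small $H$; the survey \cite{to} includes a version of his proof by Piunikhin--Salamon--Schwarz maps. Akaho adapted Chekanov's method to immersions. He constructs a truncated Floer complex, identifies a summand of it for small Hamiltonians with a Floer complex in $T^*L$, and builds two continuation maps and a chain homotopy. For cotangent bundles, Asano and Ike \cite{ai} later gave a proof by sheaf quantization, assuming that no element of $K(\iota)$ has area zero. For Hamiltonian fixed points, Filippenko and Wehrheim \cite{fw} showed that the Floer differential can be dispensed with: it suffices to factor an automorphism of the Morse complex, up to homotopy, through the span of the orbits. All these Floer-theoretic arguments count solutions on non-compact domains, and they rest on compactness up to breaking and on gluing.

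Gromov's original method \cite{gr} needs only a degree argument on a compact disc. It gives bounds for the displacement energy (Polterovich \cite{po}, Oh \cite{oh}), and arguments of the same kind give cup-length estimates (Hofer \cite{ho}, Albers--Hein \cite{ah}). We show that it also gives the sum $b$ of the Betti numbers.

We count discs which contain a long strip and join two cycles in $L$. For dual bases of homology the counts form the $b\times b$ identity matrix mod 2. A small explicit term in the equation ensures that two solutions which stay near the same intersection point along a portion of the strip {\it coincide} across the middle of that portion, so that we can exchange their tails. If there are fewer than $b$ intersection points, such an exchange is possible among any $b$ solutions. The terms of the determinant then cancel in pairs, which is absurd.

The boundary conditions and the energy bound in Section 2 are those of \cite{oh} up to a change of variables, and Section 3 is Gromov's argument. The aim of bounding only a rank is shared with \cite{fw}. The cancellation is that of Lindstr\"om \cite{li} and Gessel--Viennot \cite{gv}. The operator in Section 4 is modelled on the error term of the usual pregluing and on the spectral boundary conditions of \cite{aps}. To our knowledge, using it to make tails exchangeable is new, even for embeddings. The results we quote are the facts (F1)--(F3) below, which involve no strip-like ends, and Thom's theorem on representing homology classes.

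\section{\bf Perturbed holomorphic discs}

We fix the data for our equation and prove a priori bounds for its solutions.

Assume the hypotheses of Theorem \ref{main}. Let $n:=\dim L\geq1$, the case $n=0$ being trivial. Write $\varphi_\tau:=\varphi^H_\tau$, $L_0:=\iota(L)$ and $L_1:=\varphi_1(L_0)$, and discard the components of $M$ which miss $L_0$.

The set $\Delta\subset M$ of multiple points of $\iota$ is finite, while $L_0$ and $L_1$ are compact and nowhere dense. So a $C^\infty$-small change of $H$ achieves $\Delta\cap L_1=\varphi_1(\Delta)\cap L_0=\emptyset$. This affects neither the hypotheses nor the number to be estimated, which is now the cardinality of
\[
X:=L_0\cap L_1.
\]
Fix $\kappa$ with $\|H\|<\kappa<\sigma$.

Two transverse Lagrangians become $\R^n$ and $i\R^n$ in a suitable Darboux chart. Using such charts and cut-off functions, we choose:
\begin{itemize}
\item disjoint open neighborhoods $U_x$ of the points $x\in X$, whose union $U$ misses $\Delta\cup\varphi_1(\Delta)$;
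\item a compatible almost complex structure $J$ and a compactly supported smooth map $\zeta:M\to\C^n$, such that each $\zeta|_{U_x}$ is a $J$-holomorphic chart taking $L_0$ into $\R^n$ and $L_1$ into $i\R^n$;
\item a compactly supported bundle map $Y:M\times\R^d\to TM$, where $\R^d=\C^n\oplus\R^{d-2n}$, such that $Y$ is surjective along $L_0$, and $d\zeta\circ Y$ is the projection $\mathrm{pr}:\R^d\to\C^n$ over $U$.
\end{itemize}
For $Y$, cut off the coordinate vector fields of slightly larger charts, and add finitely many vector fields supported away from $\overline U$. We measure lengths with $\omega(\cdot,J\cdot)$.

If $M$ is closed, put $W:=M$. Otherwise the convex end lets us choose $J$ so that some proper function $\psi:M\to[0,\infty)$ is plurisubharmonic outside a compact set. Then let $W$ be a sublevel set of $\psi$ containing that compact set, $L_0$, and the supports of $Y$ and of all $H_t$.

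Let $Z:=\R\times[0,1]$, with coordinate $z=s+it$. The coordinate $e^{\pi z}$ makes $D:=Z\cup\{\pm\infty\}$ a closed disc. Fix a smooth non-decreasing function $\beta$ with $\beta(s)=0$ for $s\leq0$ and $\beta(s)=1$ for $s\geq1$. For $R\geq1$ and $\lambda\in[0,1]$ put
\[
\rho(s):=\beta(s+1)\beta(R+1-s),\qquad \phi_z:=\varphi_{\lambda t\rho(s)},\qquad\phi_{\pm\infty}:=\mathrm{id}.
\]
Give $D$ a conformal metric which is the standard one on $[-1,R+1]\times[0,1]$ and, up to translation, is independent of $R$ on the two remaining caps. Let $G$ be the Banach space of $C^2$ maps $g:Z\to\R^d$ vanishing for $s\notin[0,R]$, with the norm $\|g\|_G:=\|g\|_{C^2}+\|g\|_{L^2}$.

For $g\in G$, a {\it $(\lambda,g)$-disc} is a map $u\in W^{1,4}(D,M)$ together with a continuous map $\bar u:\partial D\to L$ such that
\begin{equation}\label{eq}
\partial_su+J\partial_tu=Y(u)g\ \mbox{ on }Z,\qquad u(z)=\phi_z(\iota(\bar u(z)))\ \mbox{ on }\partial D.
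\end{equation}
Near $\pm\infty$ the first equation says that $u$ is $J$-holomorphic. If $\lambda=1$ and $s\in[0,R]$, then $u(s,\cdot)$ is a path from $L_0$ to $L_1$.

The substitution $u(z)=\phi_z(u'(z))$ turns (\ref{eq}) into an equation of the form
\begin{equation}\label{gen}
\partial_su'+J'(z,u')\partial_tu'=V(z,u')
\end{equation}
with the fixed boundary condition $u'=\iota\circ\bar u$. Near each boundary point, $\bar u$ stays in a ball on which $\iota$ is an embedding. Hence the usual theory for totally real boundary conditions applies. We use the following facts.
\begin{itemize}
\item[(F1)] If $J'$ and $V$ are $C^2$, then a $W^{1,4}$ solution of (\ref{gen}) on a disc, or on a half-disc with boundary in a totally real submanifold, is $C^1$. If a sequence of coefficients converges in $C^2$, and the corresponding solutions have bounded gradients and values in a compact set, then a subsequence of them converges in $C^1_{\rm loc}$. (Apply \cite[Theorems B.4.1 and B.4.2]{ms} to the graphs.)
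\item[(F2)] The linearization $\mathcal D_u:W^{1,4}\to L^4$ of (\ref{eq}) is a real linear Cauchy--Riemann operator on $D$ with totally real boundary condition, and hence is Fredholm. If $\eta\in L^{4/3}$ annihilates $\mathcal D_u\xi$ for all $\xi$ supported in the interior of $D$, then $\eta$ is continuous in the interior, and it is zero if it vanishes on a non-empty open set \cite[Sections 2.3 and 3.1, Appendix C]{ms}.
\item[(F3)] The regular values of a smooth Fredholm map between separable Banach manifolds form a residual set \cite{sm}.
\end{itemize}

We write $E(u):=\frac12\int|du|^2$ for the energy.

\begin{lem}\label{energy}
Every $(\lambda,g)$-disc satisfies
\[
E(u)\leq\|H\|+\tfrac12\sup|Y|^2\,\|g\|_{L^2}^2.
\]
\end{lem}

\begin{proof}
Since $E(u)=\int u^*\omega+\frac12\int_Z|\partial_su+J\partial_tu|^2$, it suffices to bound the area by $\|H\|$. Define
\[
\Gamma(s,\tau):=\varphi_\tau(\iota(\bar u(s,1)))\quad\mbox{on }\ \Omega:=\{(s,\tau):0\leq\tau\leq\lambda\rho(s)\}.
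\]
Attaching $\Gamma$ to $u$ along the side $t=1$ gives a disc with boundary $\iota\circ\bar u$. By exactness, $\int u^*\omega=\pm\int_\Omega\Gamma^*\omega$. Now $\omega(\partial_\tau\Gamma,\partial_s\Gamma)=\partial_s(H_\tau\circ\Gamma)$, and for each $\tau>0$ the corresponding slice of $\Omega$ is a compact interval or empty. The integral over this slice is at most $\max H_\tau-\min H_\tau$ in absolute value. Integrating in $\tau$ gives the bound.
\end{proof}

\begin{lem}\label{bubble}
Let $v$ be a $J$-holomorphic map from the plane or the closed upper half-plane to $W$. In the second case suppose that $v|_\R=\varphi_\tau\circ\iota\circ\bar v$ for some $\tau$ and some continuous $\bar v:\R\to L$. If $E(v)<\sigma$, then $v$ is constant.
\end{lem}

\begin{proof}
Let $\ell(r)$ be the length of the curve $v|_{|z|=r}$. The Cauchy--Schwarz inequality gives $\int_1^\infty\ell(r)^2\,dr/r\leq4\pi E(v)$. So there are $r_\nu\to\infty$ with $\ell(r_\nu)\to0$, and we may assume that these curves converge to a point.

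In the half-plane case we may also assume that $\bar v(\pm r_\nu)\to y_\pm$, and then $\iota(y_-)=\iota(y_+)$. Join $\bar v(\pm r_\nu)$ to $y_\pm$ by short geodesics. Their images under $\varphi_\tau\circ\iota$, together with $v|_{|z|=r_\nu}$, form a short loop, which we fill by a cone in a chart. Add this cone to $v|_{|z|\leq r_\nu}$ and apply $\varphi_\tau^{-1}$. We get discs whose boundaries lift to paths from $y_-$ to $y_+$ and whose areas tend to $\int v^*\omega=E(v)$. If $y_-=y_+$, these areas are zero by exactness. If not, the discs belong to $K(\iota)$, so their areas are not in $(0,\sigma)$. In either case $E(v)\notin(0,\sigma)$, and so $E(v)=0$.

In the plane case, filling $v|_{|z|=r_\nu}$ gives spheres whose areas tend to $E(v)$. A sphere joined to $L_0$ by a path is a disc with constant boundary, so these areas are zero.
\end{proof}

\begin{pro}\label{bound}
There are $\varepsilon,C>0$, independent of $R$ and $\lambda$, such that every $(\lambda,g)$-disc with $\|g\|_G\leq\varepsilon$ satisfies
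\[
u(D)\subset W,\qquad E(u)\leq\kappa,\qquad|du|\leq C.
\]
\end{pro}

\begin{proof}
We have $u(\partial D)\subset W$, and $\psi\circ u$ is subharmonic on $u^{-1}(M\setminus W)$. So the first claim follows from the maximum principle. The second follows from Lemma \ref{energy} if $\varepsilon$ is small.

Suppose that the third fails. Then there are discs $u_\nu$, with parameters $R_\nu,\lambda_\nu,g_\nu$, such that $\max|du_\nu|\to\infty$. Rescale the domain by this maximum around a point where it is attained. The metrics on $D$ and the derivatives of $\lambda_\nu\rho_\nu$ are controlled independently of $\nu$. So, along a subsequence, the domains tend to a plane or a half-plane, $\phi_z$ tends to a fixed $\varphi_\tau$, and the inhomogeneous terms tend to zero in $C^2$.

The rescaled maps have bounded gradients. So do their boundary lifts, because $\iota$ is an immersion of a compact manifold. Hence a subsequence of the lifts converges locally uniformly, and (F1) gives a $C^1_{\rm loc}$ limit $v$ of the maps. It is non-constant and $E(v)\leq\kappa<\sigma$, contrary to Lemma \ref{bubble}.
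\end{proof}

\section{\bf Counting discs}

We compute the number of discs joining two cycles in $L$. In this section $R$ is fixed.

Let $p:P\to L$ and $q:Q\to L$ be transverse smooth maps from closed manifolds. Denote by $P\cdot Q\in\Z_2$ their intersection number, which is zero unless $\dim P+\dim Q=n$. Let $A:C^0(D,\C^n)\to G$ be a compact real linear operator with
\begin{equation}\label{small}
\|A\|\sup|\zeta|<\varepsilon/2.
\end{equation}
For $f\in G$ with $\|f\|_G<\varepsilon/2$, let $\M_f(P,Q)$ be the space of tuples $(a,u,\bar u,c)$ such that:
\begin{itemize}
\item $(u,\bar u)$ is a $(1,g)$-disc for $g=f+A(\zeta\circ u)$;
\item $a\in P$, $c\in Q$, $\bar u(-\infty)=p(a)$ and $\bar u(+\infty)=q(c)$.
\end{itemize}
We use the $W^{1,4}$ topology for $u$ and the $C^0$ topology for $\bar u$, and we often denote such a tuple simply by $u$. Note that $\|g\|_G<\varepsilon$.

\begin{thm}\label{count}
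For all $f$ in a residual subset of a neighborhood of $0\in G$, the number of isolated points of $\M_f(P,Q)$ is finite and congruent to $P\cdot Q$ mod $2$.
\end{thm}

\begin{proof}
Let $\U$ be the space of all $(\lambda,g,a,u,\bar u,c)$ such that $\|g\|_G<\varepsilon$, $(u,\bar u)$ is a $(\lambda,g)$-disc, $\bar u(-\infty)=p(a)$ and $\bar u(+\infty)=q(c)$. Let $\U_\lambda$ be its slice at $\lambda$.

We claim that the operator $(\xi,\hat g)\mapsto\mathcal D_u\xi-Y(u)\hat g$ is onto, even if $\xi$ is required to vanish at $\pm\infty$. By (F2) its range is closed. If $\eta$ annihilates the range, then $Y(u)^*\eta=0$ on $(0,R)\times(0,1)$. Since $Y(u)$ is surjective near the side $t=0$, the section $\eta$ vanishes on a non-empty open set. So $\eta=0$ by (F2), which proves the claim.

By the implicit function theorem, $\U$ is therefore a separable Banach manifold with boundary $\U_0\cup\U_1$. Since $\mathcal D_u$ is Fredholm, so is the projection of $\U$ to $G$. As $A$ is compact, the smooth map
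\[
F:\U\to G,\qquad F:=g-\lambda A(\zeta\circ u),
\]
and its restrictions to $\U_0$ and $\U_1$ are Fredholm as well.

Moreover, $F$ is proper over the ball $\|f\|_G<\varepsilon/2$. Indeed, take a sequence along which $F$ converges in this ball. Along a subsequence $\lambda,a,c$ and $A(\zeta\circ u)$ converge. Then $g$ converges, and its limit has norm less than $\varepsilon$ by (\ref{small}). Proposition \ref{bound} and (F1) give a further subsequence along which $(u,\bar u)$ converges.

A $(0,0)$-disc has $E(u)=\int u^*\omega=0$, so it is constant. There $\mathcal D_u$ is the standard $\bar\partial$-operator for the pair $(\C^n,\R^n)$, which is onto and whose kernel consists of the real constants. Since $p$ and $q$ are transverse, $0$ is a regular value of $F|_{\U_0}$, with fiber $P\times_LQ$. By properness, the fibers of $F|_{\U_0}$ over all nearby regular values have the same number of isolated points, and this number is $P\cdot Q$ mod 2.

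By (F3), take $f$ near $0$ which is a regular value of $F$, $F|_{\U_0}$ and $F|_{\U_1}$. Then $F^{-1}(f)$ is a compact manifold, whose components may have different dimensions. The boundary of its one-dimensional part consists of the isolated points of $F^{-1}(f)\cap\U_0$ and those of $F^{-1}(f)\cap\U_1=\M_f(P,Q)$. This boundary is finite and has an even number of points.
\end{proof}

\section{\bf Necks and exchanges of tails}

We now choose the operator $A$. For an integer $k\geq1$ and $T\geq2$, put $R:=2kT$, and divide $[0,R]\times[0,1]$ into the {\it necks}
\[
S_m:=[s_m-T,s_m+T]\times[0,1],\qquad s_m:=(2m-1)T,\qquad m=1,\ldots,k.
\]
We say that $u$ {\it rests} on $S_m$, at the point $x\in X$, if $u(S_m)\subset U_x$.

\begin{lem}\label{rest}
There is an integer $N$, independent of $k$ and $T$, such that every $(1,g)$-disc with $\|g\|_G\leq\varepsilon$ rests on all but at most $N$ necks.
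\end{lem}

\begin{proof}
Choose a neighborhood $U'$ of $X$ whose closure is a compact subset of $U$. By compactness there is $\delta>0$ such that every path from $L_0$ to $L_1$ of length less than $\delta$ lies in $U'$. Choose $r\in(0,1]$ with $Cr<\mathrm{dist}(U',M\setminus U)$.

If $u$ does not rest on $S_m$, then $u(s_0,t_0)\notin U$ for some $(s_0,t_0)\in S_m$, because $S_m$ is connected. By Proposition \ref{bound}, $u(s,t_0)\notin U'$ for all $(s,t_0)\in S_m$ with $|s-s_0|\leq r$. For these $s$ the path $u(s,\cdot)$ has length at least $\delta$, so $\int_0^1|\partial_tu|^2dt\geq\delta^2$. Thus $u$ has energy at least $r\delta^2/2$ on $S_m$, and any $N\geq2\kappa/(r\delta^2)$ will do.
\end{proof}

Let $S:=[-T,T]\times[0,1]$. For a continuous map $w:S\to\C^n$ and $\mu\in\Z+\frac12$, put
\[
w_\mu(s):=\mathrm{Re}\int_0^1w(s,t)e^{-i\pi\mu t}\,dt\in\R^n.
\]
The functions $e^{i\pi\mu t}$ form an orthonormal basis of $L^2([0,1],\C)$ over $\R$. To see completeness, extend a function $h$ to $[-1,1]$ by $h(-t)=\overline{h(t)}$ and expand it in these functions there. Define
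\[
(A_Tw)(z):=-\beta'(s+1)\sum_{\mu<0}w_\mu(-T)\,e^{\pi\mu(z+T)}+\beta'(s)\sum_{\mu>0}w_\mu(T)\,e^{\pi\mu(z-T)}.
\]
The first term is supported in $-1\leq s\leq0$ and depends only on $w(-T,\cdot)$. The second is supported in $0\leq s\leq1$ and depends only on $w(T,\cdot)$. On these supports the exponentials have modulus at most $e^{-\pi|\mu|(T-1)}$. Since $|w_\mu|\leq\sup|w|$ and $|\mu|\geq\frac12$, we get
\begin{equation}\label{decay}
\|A_Tw\|_{C^3}\leq C_0\,e^{-\pi T/2}\sup|w|
\end{equation}
with $C_0$ independent of $T$.

\begin{lem}\label{cut}
Let $w:S\to\C^n$ be a $C^1$ map with $w(s,0)\in\R^n$ and $w(s,1)\in i\R^n$. If $\partial_sw+i\partial_tw=A_Tw$, then $w(0,\cdot)=0$.
\end{lem}

\begin{proof}
The vector $we^{-i\pi\mu t}$ is real at $t=0$ and $t=1$. So integration by parts turns the equation into $w_\mu'-\pi\mu w_\mu=(A_Tw)_\mu$. Solving from $s=-T$ when $\mu<0$, and from $s=T$ when $\mu>0$, we find
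\[
w_\mu(s)=\begin{cases}
(1-\beta(s+1))\,e^{\pi\mu(s+T)}\,w_\mu(-T)&\mu<0,\\
\beta(s)\,e^{\pi\mu(s-T)}\,w_\mu(T)&\mu>0.
\end{cases}
\]
Both expressions vanish at $s=0$.
\end{proof}

Define $A:C^0(D,\C^n)\to G$ by applying the translate of $A_T$ on each neck, with values in $\C^n\subset\R^d$, and extending by zero. By (\ref{decay}) and the Arzel\`a--Ascoli theorem, $A$ is compact. For fixed $k$ its norm tends to zero as $T\to\infty$, so (\ref{small}) holds for large $T$. From now on $\M_f$ refers to this $A$.

\begin{pro}\label{swap}
Suppose that $u\in\M_f(P,Q)$ and $v\in\M_f(P',Q')$ rest on $S_m$ at the same point $x$. Then
\[
u\#v:=\begin{cases}u&s\leq s_m,\\ v&s\geq s_m,\end{cases}
\]
with the boundary lifts and the points of $P$ and $Q'$ inherited from $u$ and $v$, is an element of $\M_f(P,Q')$. If $u$ and $v$ are isolated, then so is $u\#v$.
\end{pro}

\begin{proof}
Translate $S_m$ to $S$. There both $\zeta\circ u$ and $\zeta\circ v$ solve
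\[
\partial_sw+i\partial_tw=\mathrm{pr}\circ f+A_Tw
\]
with boundary values in $\R^n$ and $i\R^n$. Lemma \ref{cut}, applied to their difference, shows that $u=v$ on the segment $s=s_m$. The lifts agree at its two endpoints, since $U$ misses $\Delta\cup\varphi_1(\Delta)$. Thus $u\#v$ is a $W^{1,4}$ map with a continuous boundary lift. On each side of the segment, $A(\zeta\circ u)$ depends only on the values of $u$ on that side. So $u\#v$ solves the equation on both sides, and it belongs to $\M_f(P,Q')$.

Now let $u$ and $v$ be isolated, and let $u_\nu\to u\#v$ in $\M_f(P,Q')$. For large $\nu$, the disc $u_\nu$ rests on $S_m$ at $x$, because $U_x$ is open. By the first part, $u_\nu\#u$ and $v\#u_\nu$ are defined, and they converge to $u$ in $\M_f(P,Q)$ and to $v$ in $\M_f(P',Q')$, respectively. Hence they equal $u$ and $v$ for large $\nu$, which means that $u_\nu=u\#v$.
\end{proof}

\section{\bf The proof of Theorem \ref{main}}

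Let $b:=\sum_j\dim H_j(L;\Z_2)$. By Thom's theorem \cite{th}, each class in $H_j(L;\Z_2)$ is the image of the fundamental class of a closed $j$-manifold under a smooth map. By Poincar\'e duality and general position, we can therefore choose smooth maps $P_1,\ldots,P_b\to L$ and $Q_1,\ldots,Q_b\to L$ from closed manifolds such that each $P_j$ is transverse to each $Q_l$ and
\[
P_j\cdot Q_l=\delta_{jl}.
\]
Put $k:=bN+1$, with $N$ as in Lemma \ref{rest}. Then take $T$ so large that (\ref{small}) holds, and take $f$ for which Theorem \ref{count} applies to all the pairs $(P_j,Q_l)$.

Let $\mathcal I_{jl}$ be the set of isolated points of $\M_f(P_j,Q_l)$. Let $\mathcal T$ be the set of tuples $(\theta;u_1,\ldots,u_b)$, where $\theta$ is a permutation of $\{1,\ldots,b\}$ and $u_j\in\mathcal I_{j\theta(j)}$. By Theorem \ref{count}, $\mathcal T$ is finite and
\[
\sharp\mathcal T=\sum_\theta\prod_{j=1}^b\sharp\mathcal I_{j\theta(j)}\equiv\det(\delta_{jl})=1\pmod 2.
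\]

Suppose that $\sharp X<b$, and take a tuple in $\mathcal T$. Each $u_j$ fails to rest on at most $N$ necks, and $k>bN$. So there is a neck on which all the $u_j$ rest; let $S_m$ be the first one. Since $\sharp X<b$, two of the discs rest on $S_m$ at the same point; let $j<l$ be the lexicographically first such pair. Replace
\[
u_j\ \mbox{ by }\ u_j\#u_l,\qquad u_l\ \mbox{ by }\ u_l\#u_j,\qquad\theta\ \mbox{ by }\ \theta\circ(j\ l).
\]
By Proposition \ref{swap}, the result is again in $\mathcal T$.

On each neck other than $S_m$, the restrictions of the $b$ discs have at most been permuted. On $S_m$, each disc rests at the same point as before. So the new tuple determines the same $m$, $j$ and $l$, and repeating the operation restores the original tuple. We have defined an involution of $\mathcal T$, and it has no fixed point because it changes $\theta$. Hence $\sharp\mathcal T$ is even, a contradiction. Therefore $\sharp X\geq b$. \qed

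\begin{thebibliography}{99}
\bibitem{ak}
M. Akaho, Symplectic displacement energy for exact Lagrangian immersions. arXiv:1505.06560.
\bibitem{ah}
P. Albers and D. Hein, Cuplength estimates in Morse cohomology. arXiv:1310.5080.
\bibitem{ai}
T. Asano and Y. Ike, Sheaf quantization and intersection of rational Lagrangian immersions. arXiv:2005.05088.
\bibitem{aps}
M. F. Atiyah, V. K. Patodi and I. M. Singer, Spectral asymmetry and Riemannian geometry. I. Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69.
\bibitem{ch1}
Yu. V. Chekanov, Hofer's symplectic energy and Lagrangian intersections. Contact and symplectic geometry (Cambridge, 1994), 296--306, Cambridge Univ. Press, 1996.
\bibitem{ch2}
Yu. V. Chekanov, Lagrangian intersections, symplectic energy, and areas of holomorphic curves. Duke Math. J. 95 (1998), 213--226.
\bibitem{fw}
B. Filippenko and K. Wehrheim, A polyfold proof of the Arnold conjecture. arXiv:1810.06180.
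\bibitem{fl}
A. Floer, Morse theory for Lagrangian intersections. J. Differential Geom. 28 (1988), 513--547.
\bibitem{gv}
I. Gessel and G. Viennot, Binomial determinants, paths, and hook length formulae. Adv. Math. 58 (1985), 300--321.
\bibitem{gr}
M. Gromov, Pseudoholomorphic curves in symplectic manifolds. Invent. Math. 82 (1985), 307--347.
\bibitem{ho}
H. Hofer, Lusternik--Schnirelman-theory for Lagrangian intersections. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 465--499.
\bibitem{li}
B. Lindstr\"om, On the vector representations of induced matroids. Bull. London Math. Soc. 5 (1973), 85--90.
\bibitem{ms}
D. McDuff and D. Salamon, $J$-holomorphic curves and symplectic topology. Second edition. Amer. Math. Soc. Colloq. Publ. 52, 2012.
\bibitem{oh}
Y.-G. Oh, Gromov--Floer theory and disjunction energy of compact Lagrangian embeddings. Math. Res. Lett. 4 (1997), 895--905.
\bibitem{po}
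L. Polterovich, Symplectic displacement energy for Lagrangian submanifolds. Ergodic Theory Dynam. Systems 13 (1993), 357--367.
\bibitem{sm}
S. Smale, An infinite dimensional version of Sard's theorem. Amer. J. Math. 87 (1965), 861--866.
\bibitem{th}
R. Thom, Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables. Comment. Math. Helv. 28 (1954), 17--86.
\bibitem{to}
B. Tonnelier, A survey on the Theorem of Chekhanov. arXiv:0912.0439.
\end{thebibliography}

\end{document}
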